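\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newcommand\BZ{{\mathbb Z}}
\newcommand\BQ{{\mathbb Q}}
\newcommand\BN{{\mathbb N}}
\newcommand\CP{{\mathcal P}}
\newcommand\be{{\mathbf e}}
\newcommand\ff{{\mathfrak f}}
\newcommand\GL{\mathrm{GL}}
\DeclareMathOperator\sgn{sgn}
\newcommand\br[2]{\left[\frac{#1}{#2}\right]}
\newcommand\jac[2]{\left(\frac{#1}{#2}\right)}

\title{An Explicit Formula for Twisted Koecher--Maass Series in Every Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
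Maass attached to a Siegel modular form of degree $n$ a family of Dirichlet series, twisted by automorphic forms on $\GL_n$. For Eisenstein series and Ikeda lifts, these have been evaluated when the twist is trivial and when $n=2$. We evaluate them for every $n$ when the twist is Selberg's Eisenstein series. For the Siegel Eisenstein series the answer is, up to zeta factors, a finite sum of products of two quadratic Weyl group multiple Dirichlet series, with coefficients involving only the prime $2$. The two factors have types $A_n,A_n$ for odd $n$ and $A_{n+1},A_{n-1}$ for even $n$. A limiting case determines the $n$-variable Sato--Shintani zeta function of symmetric matrices.
\end{abstract}
\maketitle

\section{Introduction}

In this paper, we evaluate the Koecher--Maass series of the Siegel Eisenstein series of arbitrary degree, twisted by Selberg's Eisenstein series. The result is Theorem~\ref{result}. Twisted series of this kind were studied by Maass \cite{maass} as the higher degree replacement for Hecke's Dirichlet series, and they are the input to Imai's converse theorem \cite{imai}. The same computation evaluates the twisted series of an Ikeda lift, and the zeta function of the Borel subgroup acting on symmetric matrices.

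We need some notation to state the theorem. For a symmetric $n\times n$ matrix $T$, let $d_i(T)$ be its $i$th leading principal minor and let $T[M]={}^tMTM$. Call $T$ {\it half-integral} if $2T$ is integral with even diagonal. Let $U$ be the group of upper unitriangular matrices. Let $\mathcal F$ be a Siegel modular form of degree $n$, level one and even weight, with Fourier coefficients $c_{\mathcal F}(T)$. Its {\it twisted Koecher--Maass series} is
\[
K_{\mathcal F}(s)=\sum_{T>0 \bmod U(\BZ)}c_{\mathcal F}(T)\prod_{i=1}^n d_i(T)^{-s_i}.
\]
Grouping the terms by $\GL_n(\BZ)$-classes gives the usual form $2^n\sum_T c_{\mathcal F}(T)E(T;s)/|\mathrm{Aut}(T)|$. Here Selberg's Eisenstein series $E(T;s)$ is the sum of $\prod_i d_i(T[M])^{-s_i}$ over $M\in\GL_n(\BZ)$ modulo upper triangular matrices.

Let $\be_p$ be an additive character of $\BQ_p$ with kernel $\BZ_p$. The {\it Siegel series} of a nondegenerate half-integral $T$ is
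\begin{equation}\label{siegel}
\beta_p(T;X)=\sum_{R\in \mathrm{Sym}_n(\BQ_p)/\mathrm{Sym}_n(\BZ_p)}\be_p(\operatorname{tr}TR)\,X^{\mu(R)},\qquad p^{\mu(R)}=[R\BZ_p^n+\BZ_p^n:\BZ_p^n].
\end{equation}
For $\varepsilon\in\{\pm1\}^n$, define
\[
K_\varepsilon(s,z)=\sum_T\prod_p\beta_p(T;p^{-z})\prod_{i=1}^n|d_i(T)|^{-s_i},\qquad \xi_\varepsilon(s)=\sum_T\prod_{i=1}^n|d_i(T)|^{-s_i}.
\]
Both sums are over half-integral $T$ modulo $U(\BZ)$ with $\varepsilon_id_i(T)>0$ for all $i$. We treat them as formal Dirichlet series in $s$, with $\operatorname{Re}z>n+1$.

By Siegel's formula, the Eisenstein series $\mathcal F$ of even weight $\kappa>n+1$ has $c_{\mathcal F}(T)$ proportional to $d_n(T)^{\kappa-(n+1)/2}\prod_p\beta_p(T;p^{-\kappa})$ for $T>0$. So, up to a constant and a shift of $s_n$, its twisted series is $K_{(1,\dots,1)}(s,\kappa)$. The series $\xi_\varepsilon$ is the Sato--Shintani zeta function, in the sense of \cite{sato}, of the Borel subgroup acting on symmetric matrices.

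We also recall the quadratic Weyl group multiple Dirichlet series of Chinta and Gunnells \cite{cg}. For odd positive integers $y,w$, put
\[
\br yw=\prod_{p\text{ odd}}\jac{y/p^{v_p(y)}}{p}^{v_p(w)}.
\]
This is multiplicative in both entries, and is the Jacobi symbol when they are coprime. An {\it edge} is a pair $(i,i')$ of consecutive indices with $i$ odd and $i'$ even. Let $a_p(j)$, for $j\in\BN_0^r$, be the Chinta--Gunnells coefficients of type $A_r$, which are characterized in Theorem~\ref{cg_theorem}. For an $r$-tuple $e$ of odd positive integers and an $r$-tuple $\psi$ of Dirichlet characters modulo $8$, put
\[
H(e)=\prod_{p\text{ odd}} a_p(v_p(e))\prod_{\text{edges }(i,i')}\br{e_i}{e_{i'}},\qquad
Z_r(s;\psi)=\sum_eH(e)\prod_{i=1}^r\psi_i(e_i)e_i^{-s_i}.
\]

\begin{eg}
For $r=1$ we have $a_p(j)=1$, so $Z_1$ is a Dirichlet $L$-series. For $r=2$ and $h=\min(j_1,j_2)$, we have $a_p(j_1,j_2)=p^{h/2}$ if $h$ is even, and $0$ otherwise. Thus $Z_2$ is the familiar double Dirichlet series of quadratic $L$-functions.
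\end{eg}

Finally, write $\zeta^\circ(s)=(1-2^{-s})\zeta(s)$, and set
\[
\Lambda_n(s)=\prod_{1\le i\le i'<n}\zeta^\circ(2s_i+\dots+2s_{i'}-i'+i),\qquad
\Omega_n(z)=\zeta^\circ(z)\prod_{i=1}^{\lfloor n/2\rfloor}\zeta^\circ(2z-2i).
\]

\begin{thm}\label{result}
Let $n\ge1$ and $\varepsilon\in\{\pm1\}^n$. There are rational functions $C_{\psi,\psi'}$ of $2^{-s_1},\dots,2^{-s_n},2^{-z}$, given by \eqref{coefficients}, such that
\[
\Lambda_n(s)\Omega_n(z)K_\varepsilon(s,z)=\sum_{\psi,\psi'}C_{\psi,\psi'}\cdot
\begin{cases}
Z_n(s_1,\dots,s_{n-1},s_n+z-\frac{n+1}2;\psi)\,Z_n(s_1,\dots,s_n;\psi')&\text{if $n$ is odd},\\[1mm]
Z_{n+1}(s_1,\dots,s_n,z-\frac n2;\psi)\,Z_{n-1}(s_1,\dots,s_{n-1};\psi')&\text{if $n$ is even}.
\end{cases}
\]
\end{thm}

\begin{cor}\label{sato_cor}
There are rational functions $C'_{\psi,\psi'}$ of $2^{-s_1},\dots,2^{-s_n}$ such that
\[
\Lambda_n(s)\xi_\varepsilon(s)=\sum_{\psi,\psi'}C'_{\psi,\psi'}\,Z_n(s_1,\dots,s_n;\psi)\,Z_{n-1}(s_1,\dots,s_{n-1};\psi').
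\]
\end{cor}

Theorem~\ref{ikeda_theorem} gives the analogous formula for Ikeda lifts. All three results come from an exact identity at each odd prime, Theorem~\ref{local}. At the prime $2$ we do less: we write the coefficients as $2$-adic sums and prove that they are rational, but we do not put them in closed form.

Earlier evaluations fall into two groups. Without the twist, that is, in one variable, Ibukiyama and Saito \cite{is} computed the zeta functions of symmetric matrices for every $n$, and Ibukiyama and Katsurada \cite{ik1,ik2} did the same for Eisenstein series and Ikeda lifts. With the twist, the case $n=2$ is well understood. There $\xi_\varepsilon$ is Shintani's double zeta function \cite{shintani}, whose relation to $Z_2$ is described in \cite{dg,wen}. For Saito--Kurokawa lifts, Duke and Imamo\u{g}lu \cite{di} expressed the twisted series as a convolution of two forms of half-integral weight. We know of no earlier formula for the twisted series in arbitrary degree. Formulas for an individual Siegel series are known \cite{katsurada}, and we do not use them.

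The plan of the proof resembles that of Landesman's proof \cite{landesman} of a conjecture of Stasinski and Voll. The polynomials in that conjecture count symmetric matrices by elementary divisors \cite{sv}, so they govern the sum \eqref{siegel} at $T=0$. Landesman identifies them with a signed sum by cancelling the terms that violate a chessboard parity condition, and then showing that both sides obey the same recurrence, obtained by deleting the last row. We treat nondegenerate $T$, and no theorem of \cite{landesman} is needed. We write down a signed convolution whose signs are read from its two factors alternately, as on a chessboard. We then show that it obeys the same recurrences as the averaged Siegel series: one for each of the first $n-1$ rows, and one for the last row.

Three ideas are borrowed. That a product of two metaplectic series should appear is suggested by a conjecture of Jacquet \cite{jacquet}, and by the orthogonal period on $\GL_3$ computed by Chinta and Offen \cite{co}. The first $n-1$ recurrences are a coefficientwise form of Hironaka's functional equations for spherical functions \cite{hironaka}; compare also \cite{cz}. Solving such recurrences from a lowest term is a method of Chinta, Friedberg and Gunnells \cite{cfg}.

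The paper is organized as follows. Section~\ref{background} collects the results we quote. In Section~\ref{local_section} we state Theorem~\ref{local} and deduce Theorem~\ref{result} from it. Section~\ref{balancing} establishes the first $n-1$ recurrences. Sections~\ref{part_1}, \ref{part_2} and~\ref{part_3} prove the three parts of Theorem~\ref{local}. Section~\ref{ikeda} treats Ikeda lifts, and Section~\ref{further} poses a further question.

\section{Background}\label{background}

\subsection{Notation for Symmetric Matrices}

Fix a prime $p$. For $t\in(\BQ_p^\times)^n$, set $t_0=1$ and write $t_i=p^{k_i}u_i$ with $u_i\in\BZ_p^\times$. We order the vectors $k$ componentwise. For odd $p$, let $\chi$ be the quadratic character of $\BZ_p^\times$. Put
\[
T_t=\operatorname{diag}(t_1/t_0,\dots,t_n/t_{n-1}).
\]
Every symmetric matrix with leading minors $t$ equals $T_t[M]$ for a unique $M\in U(\BQ_p)$.

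Call a function $\Phi$ on nondegenerate symmetric matrices {\it invariant} if it is supported on half-integral matrices and is constant on $\GL_n(\BZ_p)$-classes. For such $\Phi$, define
\[
\nu_\Phi(t)=\sum_{M\in U(\BQ_p)/U(\BZ_p)}\Phi(T_t[M])=\int_{U(\BQ_p)}\Phi(T_t[M])\,dM.
\]
The sum is finite, because $t_iM_{ii'}$ is a minor of $T_t[M]$. It depends on each $t_i$ only modulo squares of units. For odd $p$ it vanishes unless $k\ge0$.

The map $(t,M)\mapsto T_t[M]$ has Jacobian $1$. Hence $\nu_\Phi(t)\,dt$ is the image of the measure $\Phi(T)\,dT$ under $T\mapsto(d_1(T),\dots,d_n(T))$.

We extend $\beta_p$ by zero to matrices that are not half-integral, and write $\nu_n(t;X)$ for $\nu_\Phi(t)$ with $\Phi=\beta_p(\,\cdot\,;X)$. When the prime matters we write $\nu_{n,p}$.

\subsection{Relevant Results on Siegel Series}

Put $\gamma_n(X)=(1-X)\prod_{i=1}^{\lfloor n/2\rfloor}(1-p^{2i}X^2)$. The following facts are standard; see \cite[Chapter 5]{kitaoka} and \cite{katsurada,cy}.

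\begin{lem}\label{siegel_facts}
Let $T$ be nondegenerate and half-integral.
\begin{enumerate}
\item $\beta_p(T;X)$ is a polynomial with constant term $1$. If $p$ and $n$ are odd and $T\in\GL_n(\BZ_p)$, it equals $\gamma_n(X)$.
\item Let $p$ be odd, let $\kappa>n$ be an integer, and let $L=\BZ_p^{2\kappa}$ carry the form $Q=x_1y_1+\dots+x_\kappa y_\kappa$. The Gram matrix of $n$ independent Haar-random vectors of $L$ has density $\beta_p(T;p^{-\kappa})$.
\item There is an invariant function $\beta_p^*(T;X)$, polynomial in $X$ and depending only on the quadratic form $T$ modulo $p$, such that
\[
\beta_p(T;X)=\sum_M(p^{n+1}X^2)^{v_p(\det M)}\beta_p^*(T[M^{-1}];X).
\]
Here $M$ runs over nonsingular integral matrices modulo left multiplication by $\GL_n(\BZ_p)$.
\end{enumerate}
\end{lem}

\subsection{Relevant Results from Chinta and Gunnells}

For $h\ge0$, let $\CP_h$ be the space of polynomials with $P(x)=(px^2)^hP(1/(px))$, and let $\CP_{-1}=0$. We have $\CP_h\CP_{h'}\subset\CP_{h+h'}$ and $x\in\CP_1$, and $\CP_h$ is stable under $x\mapsto-x$. A nonzero element of $\CP_h$ has degree at most $2h$, and vanishes at $0$ to order at most $h$.

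Given a function $a$ on $\BN_0^r$, a {\it slice in direction $i$} is a series $\sum_{j_i}a(j)x^{j_i}$ in which the other coordinates are held fixed. We set $j_0=j_{r+1}=0$.

\begin{thm}[\cite{cg,cfg}]\label{cg_theorem}
There is a function $a=a_p$ on $\BN_0^r$ with $a(0)=1$ and the following property. With $\sigma=j_{i-1}+j_{i+1}$, each slice in direction $i$ lies in $(1-x)^{-1}\CP_{\sigma/2}$ if $\sigma$ is even, and in $\CP_{(\sigma-1)/2}$ if $\sigma$ is odd.
\end{thm}

The $a(j)$ are the Taylor coefficients of the Weyl-invariant rational function of \cite{cg}, and the theorem is its invariance, read one slice at a time. No other poles occur in a slice: the denominator found in \cite{cfg} allows poles only at $x=\pm1$, and the functional equation would move these to $\pm1/p$.

\begin{lem}[Chessboard Lemma]\label{chessboard}
The function $a$ is unique, and $a(j,0)=a(j)$. Moreover, $a(j)=0$ whenever $\sum_ij_ij_{i+1}$ is odd.
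\end{lem}
\begin{proof}
Suppose two solutions differ, and let $j\ne0$ be minimal where they do. Let $i$ be the first index at which $j_i$ is largest, so that $2j_i>\sigma$. The slice of the difference through $j$ in direction $i$ is nonzero and vanishes to order $j_i>\sigma/2$. This is impossible, so $a$ is unique.

The function $a(j,0)$ satisfies the conditions in rank $r$. So does $(-1)^{\sum j_ij_{i+1}}a(j)$, since this sign changes a slice by a constant when $\sigma$ is even, and by a constant and $x\mapsto-x$ when $\sigma$ is odd. Both functions therefore equal $a$.
\end{proof}

Accordingly, we pad tuples with zeros whenever convenient.

\section{The Local Formula}\label{local_section}

In this section we state the identity at an odd prime $p$, and show that it implies the results of the introduction. Let $n^+$ be the least odd integer $\ge n$, and let $n^-$ be the greatest odd integer $\le n$. Define $\delta_n(m)$, for $m\in\BN_0^{n-1}$, by
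\begin{equation}\label{delta}
\sum_m\delta_n(m)\prod_ix_i^{2m_i}=\prod_{1\le i\le i'<n}\bigl(1-p^{i'-i}x_i^2\cdots x_{i'}^2\bigr).
\end{equation}

\begin{defn}\label{w_defn}
Let $t\in(\BQ_p^\times)^n$. Set $u_0=1$ and $u_{n^++1}=(-1)^{(n^++1)/2}$. Given tuples $j$ and $l$, let $g_i=j_i$ for odd $i$ and $g_i=l_i$ for even $i$, and put
\[
\sgn(j,l)=\prod_{i=1}^{n^+}\chi(-u_{i-1}u_{i+1})^{g_i}\prod_{i=1}^{n^+-1}\chi(-1)^{g_ig_{i+1}}.
\]
With $Y=p^{\lceil n/2\rceil}X$, define
\[
W_n(t;X)=\sum_{j,l,m}\delta_n(m)\,a(j)\,a(l)\sgn(j,l)\,Y^{j_{n^+}}.
\]
The sum is over $j\in\BN_0^{n^+}$, $l\in\BN_0^{n^-}$ and $m\in\BN_0^{n-1}$ with $j_i+l_i+2m_i=k_i$ for $1\le i\le n$.
\end{defn}

For odd $n$, the sum is finite. For even $n$ we have $g_n=0$, so $u_{n+1}$ does not occur. The index $j_{n+1}$ is then unconstrained, and Theorem~\ref{cg_theorem} shows that $W_n$ is a rational function of $Y$ with no poles other than $\pm1$.

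\begin{thm}\label{local}
Let $p$ be odd. The identity $\nu_n(t;X)=\gamma_n(X)W_n(t;X)$ holds for all $t\in(\BQ_p^\times)^n$ in each of the following cases.
\begin{enumerate}
\item $n$ is even and $X=0$.
\item $n$ is odd and $X$ is arbitrary.
\item $n$ is even and $X$ is arbitrary.
\end{enumerate}
\end{thm}

\begin{eg}
Take $n=2$ and $k=(1,2)$, and let $\eta=\chi(-u_2)$. Only the class of $T_t$, which is $p$ times a unimodular matrix, contributes to $\nu_2$. The relevant slices are
\[
\sum_ha(0,2,h)x^h=\frac{1-x+px^2}{1-x},\qquad \sum_ha(1,2,h)x^h=\frac{px}{1-x}.
\]
So $W_2=(1-\eta Y+pY^2+pY)/(1-\eta Y)$, in agreement with the classical value of $\beta_p(T_t;X)/\gamma_2(X)$.
\end{eg}

To pass to the global statement, we need one fact about the prime $2$.

\begin{lem}\label{rational}
Fix $u\in(\BZ_2^\times)^n$. The series $\sum_k\nu_{n,2}(2^{k_1}u_1,\dots,2^{k_n}u_n;X)\prod_ix_i^{k_i}$ is a rational function of $x$ and $X$. It remains rational in $x$ when $X$ is given any complex value.
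\end{lem}
\begin{proof}
Apply Lemma~\ref{siegel_facts}(3), taking $M$ upper triangular with diagonal entries $2^{h_i}$. The number of such representatives is a power of $2$ whose exponent is linear in $h$. So is the factor by which conjugation by $M$ scales Haar measure on $U(\BQ_2)$. Also $d_i(T[M^{-1}])=2^{-2(h_1+\dots+h_i)}d_i(T)$. Summing over $h$, our series is the corresponding series for $\beta_2^*$, divided by $\prod_i(1-2^{c_i}X^2x_i^2\cdots x_n^2)$ for some integers $c_i$.

Now $\beta_2^*$ is a finite combination of indicator functions $\Phi$ of compact open sets, with coefficients polynomial in $X$. For each $\Phi$, with $x_i=2^{-s_i}$, the series is a linear combination of integrals $\int\Phi(T)\prod_i\chi_i(d_i(T))|d_i(T)|^{s_i-1}dT$, where the $\chi_i$ are quadratic characters. These are Igusa zeta functions in several variables, and so are rational in $x$ \cite{loeser}.
\end{proof}

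\begin{proof}[Proof of Theorem~\ref{result} and Corollary~\ref{sato_cor}, assuming Theorem~\ref{local}]
Fix $d\in(\BQ^\times)^n$ with signs $\varepsilon$. The set $U(\BQ)/U(\BZ)$ is the restricted product of the sets $U(\BQ_p)/U(\BZ_p)$. Hence the matrices with minors $d$ contribute $\prod_p\nu_{n,p}(d;p^{-z})\prod_i|d_i|^{-s_i}$ to $K_\varepsilon(s,z)$.

We may assume $d_i=b_ic_i$, where $b_i\in\varepsilon_i2^{\BZ}$ and $c_i$ is an odd positive integer. Set $b_0=1$ and $b_{n^++1}=(-1)^{(n^++1)/2}$. Multiply the identities of Theorem~\ref{local} over all odd $p$. A choice of $(j,l,m)$ at each prime amounts to a choice of tuples $e,f,m$ of odd positive integers, of lengths $n^+,n^-,n-1$, with
\begin{equation}\label{factorization}
e_if_im_i^2=c_i\qquad(1\le i\le n).
\end{equation}
Missing entries are now taken to be $1$. Write $g_i=e_i$ for odd $i$ and $g_i=f_i$ for even $i$.

We compute the product of the signs. For odd positive $y,w$, put
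\[
\langle y,w\rangle=(-1)^{(y-1)(w-1)/4},\qquad \rho(y,w)=\prod_{p\text{ odd}}\jac{-1}p^{v_p(y)v_p(w)}.
\]
The product formula for the Hilbert symbol reads
\begin{equation}\label{reciprocity}
\br yw\br wy\rho(y,w)=\langle y,w\rangle.
\end{equation}
The product of the signs is $\prod_i\jac{-b_{i-1}b_{i+1}}{g_i}$ times one factor for each edge $(i,i')$. By \eqref{factorization} and \eqref{reciprocity}, that factor is
\begin{equation}\label{edge}
\br{e_{i'}f_{i'}}{e_i}\br{e_if_i}{f_{i'}}\rho(e_i,f_{i'})=\br{e_{i'}}{e_i}\br{f_i}{f_{i'}}\langle e_i,f_{i'}\rangle.
\end{equation}
Use \eqref{reciprocity} again to invert the symbol $\br{e_{i'}}{e_i}$. By the Chessboard Lemma~\ref{chessboard}, the product of $\rho(e_i,e_{i'})$ over all edges is $1$ whenever $H(e)\ne0$. Therefore
\begin{equation}\label{odd_part}
\Omega_n(z)\prod_{p\text{ odd}}\nu_{n,p}(d;p^{-z})=\sum_{e,f,m}\delta(m)H(e)H(f)\Theta_b(e,f)\,e_{n^+}^{\lceil n/2\rceil-z},
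\end{equation}
where the sum is subject to \eqref{factorization}, the numbers $\delta(m)$ are defined by $\sum_m\delta(m)\prod_im_i^{-2s_i}=\Lambda_n(s)^{-1}$, and
\[
\Theta_b(e,f)=\prod_{i=1}^{n^+}\jac{-b_{i-1}b_{i+1}}{g_i}\prod_{\text{edges }(i,i')}\langle e_i,e_{i'}f_{i'}\rangle.
\]

For fixed $b$, both $\Theta_b(e,f)$ and $\nu_{n,2}(d;2^{-z})$ depend only on $e$ and $f$ modulo $8$. Expand their product in characters of $((\BZ/8)^\times)^{2n}$, and sum over $b,e,f,m$. This gives the formula of Theorem~\ref{result}, with
\begin{equation}\label{coefficients}
C_{\psi,\psi'}=16^{-n}\sum_{e,f\bmod8}\psi(e)\psi'(f)\sum_b\Theta_b(e,f)\,\nu_{n,2}(b_1e_1f_1,\dots,b_ne_nf_n;2^{-z})\prod_{i=1}^n|b_i|^{-s_i}.
\end{equation}
Since $\Theta_b$ depends only on $b$ modulo squares, Lemma~\ref{rational} shows that $C_{\psi,\psi'}$ is rational.

For the corollary, take $X=0$ at every prime. This replaces each $\beta_p$ by $1$ on half-integral matrices, and forces $e_{n^+}=1$. The remaining tuples have lengths $n$ and $n-1$, in some order.
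\end{proof}

\section{Balancing}\label{balancing}

In Sections~\ref{balancing}--\ref{part_3}, the prime $p$ is odd. Here we show that the two sides of Theorem~\ref{local} obey the same recurrence in each of $t_1,\dots,t_{n-1}$.

\subsection{Balanced Functions}

\begin{defn}\label{balanced}
Let $\nu(t)$ depend only on $k$ and the signs $\chi(u_i)$, and vanish unless $k\ge0$. For $1\le i<n$, fix all coordinates except $t_i$ and write
\[
\sum_{k_i}\nu(t)x^{k_i}=\nu^+(x)+\chi(u_i)\nu^-(x).
\]
Let $\sigma=k_{i-1}+k_{i+1}$ and $w=u_{i-1}u_{i+1}$. Call $\nu$ {\it balanced} if, for all such choices,
\begin{align*}
\nu^+&\in\frac{1+\chi(-w)x}{1-x}\,\CP_h,&\nu^-&\in(1-x^2)\,\CP_{h-1}&&\text{when }\sigma=2h,\\
\nu^+&\in(1+x)\,\CP_h,&\nu^-&\in(1+\chi(w)x)\,\CP_h&&\text{when }\sigma=2h+1.
\end{align*}
\end{defn}

The next lemma reduces the comparison of two balanced functions to a statement about the last row.

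\begin{lem}\label{minimal}
Let $\nu$ be a nonzero balanced function that vanishes when $k=0$. If $k$ is minimal in the support of $\nu$, then $k_n>k_{n-1}$.
\end{lem}
\begin{proof}
Let $i<n$, and take the series of Definition~\ref{balanced} through a point of the support with valuations $k$. One of $\nu^\pm$ vanishes at $0$ to order exactly $k_i$, so $2k_i\le k_{i-1}+k_{i+1}$. Thus the differences $k_i-k_{i-1}$, for $1\le i\le n$, weakly increase. The first is nonnegative and they are not all zero, so the last is positive.
\end{proof}

\subsection{The Balancing Lemma}

\begin{lem}[Balancing Lemma]\label{balancing_lemma}
For every invariant $\Phi$, the function $\nu_\Phi$ is balanced.
\end{lem}
\begin{proof}
We reduce to $n=2$, and then count.

\vskip.1in
\noindent{\sf Reduction to $n=2$.}

Write $M=(1+yE_{i,i+1})M'$, where $M'$ lies in the subgroup $U'\subset U$ of matrices with $(i,i+1)$ entry zero. The matrix $T_t[1+yE_{i,i+1}]$ is block diagonal. Its block in rows $i,i+1$ is $t_{i-1}^{-1}S$, where $S$ has leading minors $t_i$ and $t_{i-1}t_{i+1}$. Its other entries do not involve $t_i$.

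For any nondegenerate $S$, let $T(S)$ be this block diagonal matrix, and put $\Psi(S)=\int_{U'}\Phi(T(S)[M'])\,dM'$. The entries of $S$ are minors of $T(S)[M']$, so $\Psi$ is supported on integral matrices. The group $\GL_2(\BZ_p)$, placed in rows $i,i+1$, normalizes $U'$ and preserves its measure, so $\Psi$ is invariant. Finally, $\Psi$ does not depend on $t_i$, and $\nu_\Phi(t)=\nu_\Psi(t_i,t_{i-1}t_{i+1})$.

\vskip.1in
\noindent{\sf The case $n=2$.}

Write $t=(p^ku,p^\sigma w)$ and $\eta=\chi(-w)$. Then
\[
\nu_\Phi(t)=\sum_{b\in\BZ_p/t_1\BZ_p}\Phi\begin{pmatrix}t_1&b\\ b&c\end{pmatrix},\qquad c=\frac{b^2+t_2}{t_1}.
\]
Replacing $\Phi(S)$ by $\Phi(S/p)$ raises $\sigma$ by $2$ and multiplies the series by $x\in\CP_1$. So we may assume $\Phi$ is supported on primitive matrices. If $\sigma=0$, these form one class, and we may take $\Phi=1$ on it. The series is then $1+(1+\eta)x/(1-x)=(1+\eta x)/(1-x)$, as required.

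Let $\sigma>0$. The primitive matrices of determinant $t_2$ form two classes. They are distinguished by $\omega(S)$, the value of $\chi$ on a unit diagonal entry of $S$. It suffices to treat $\Phi=1$ and $\Phi=\omega$. For $k>0$, the matrix is integral and primitive exactly when $v_p(b^2+t_2)=k$, and then $\omega=\chi(c)$. The possibilities are as follows.
\[
\begin{array}{l|l|l|l}
&\text{condition on }b&\nu_1(t)&\chi(u)\nu_\omega(t)\\ \hline
k=0&b=0&1&1\\
0<k=2g<\sigma&v_p(b)=g&p^g-p^{g-1}&p^g-p^{g-1}\\
k=\sigma=2h+1&v_p(b)>h&p^h&\chi(w)p^h\\
k=\sigma=2h&b=p^hb',\ p\nmid b'^2+w&p^{h-1}(p-1-\eta)&-p^{h-1}\\
k>\sigma=2h&b=p^hb',\ v_p(b'^2+w)=k-2h&(1+\eta)(p^h-p^{h-1})&0
\end{array}
\]
In all other cases there are no terms. The fourth row uses $\sum_{b'\bmod p}\chi(b'^2+w)=-1$. In the last row, terms exist only if $-w=b_0^2$ is a square. Then $b'=\pm b_0+p^{k-2h}y$ with $y$ a unit modulo $p^h$, and $\omega=\chi(\pm2b_0uy)$. Pairing each square $y$ with its multiple by a fixed nonsquare reverses this sign, so the terms cancel.

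Put $G_h=\sum_{g=0}^{h-1}p^gx^{2g}\in\CP_{h-1}$. Summing the table gives
\begin{align*}
\sigma=2h:&&\sum_k\nu_1x^k&=\frac{1+\eta x}{1-x}\bigl(G_{h+1}-(1+\eta)xG_h+\eta x^2G_{h-1}\bigr),\\
&&\sum_k\nu_\omega x^k&=\chi(u)(1-x^2)G_h,\\
\sigma=2h+1:&&\sum_k\nu_1x^k&=(1+x)(G_{h+1}-xG_h),\\
&&\sum_k\nu_\omega x^k&=\chi(u)(1+\chi(w)x)(G_{h+1}-\chi(w)xG_h).
\end{align*}
Since $G_{h+1}$, $xG_h$ and $x^2G_{h-1}$ lie in $\CP_h$, these series have the required form.
\end{proof}

\subsection{Balancing the Signed Sum}

\begin{lem}\label{w_balanced}
In Parts 1 and 2 of Theorem~\ref{local}, the function $W_n(t;X)$ is balanced.
\end{lem}
\begin{proof}
Fix $i<n$. We take $i$ odd; for even $i$, interchange $j$ and $l$ below. Group the terms of $W_n$ according to all coordinates of $j,l,m$ other than the $i$th. There are finitely many groups, so it suffices to treat one. Let $\sigma_j=j_{i-1}+j_{i+1}$, and define $\sigma_l$ and $\sigma_m$ likewise, so that $\sigma=\sigma_j+\sigma_l+2\sigma_m$.

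The substitution $x_i\mapsto1/(px_i)$, $x_{i\pm1}\mapsto\sqrt p\,x_ix_{i\pm1}$ permutes the factors of \eqref{delta} other than $1-x_i^2$. Hence $\sum_{m_i}\delta_n(m)x^{2m_i}=(1-x^2)P(x)$ with $P\in\CP_{\sigma_m}$.

We have $g_i=j_i$ and $g_{i\pm1}=l_{i\pm1}$. So, up to a factor independent of $u_i,j_i,l_i$, the sign is $\chi(u_i)^{\sigma_l}\theta^{j_i}$, where $\theta=\chi(-w)\chi(-1)^{\sigma_l}$. Let $F_j$ and $F_l$ be the slices of $a$ through $j$ and $l$ in direction $i$. The group contributes a constant multiple of
\[
\chi(u_i)^{\sigma_l}\,(1-x^2)P(x)\,F_j(\theta x)\,F_l(x).
\]
By Theorem~\ref{cg_theorem}, this lies in the following space.
\[
\begin{array}{l|l|l}
&\sigma_l\text{ even}&\sigma_l\text{ odd}\\ \hline
\sigma_j\text{ even}&\dfrac{1-x^2}{(1-\chi(-w)x)(1-x)}\,\CP_{\sigma/2}&\chi(u_i)\dfrac{1-x^2}{1-\chi(w)x}\,\CP_{(\sigma-1)/2}\rule{0pt}{7mm}\\[4mm]
\sigma_j\text{ odd}&\dfrac{1-x^2}{1-x}\,\CP_{(\sigma-1)/2}&\chi(u_i)(1-x^2)\,\CP_{\sigma/2-1}
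\end{array}
\]
These are exactly the four spaces of Definition~\ref{balanced}.
\end{proof}

\section{Part 1 of Theorem~\ref{local}}\label{part_1}

\begin{lem}\label{part_1_lemma}
Part 1 of Theorem~\ref{local} holds.
\end{lem}
\begin{proof}
Here $\nu_n(t;0)$ counts the integral matrices with minors $t$, modulo $U(\BZ_p)$. Both sides are balanced, and both equal $1$ when $k=0$. By Lemma~\ref{minimal}, it suffices to show that when $k_n>k_{n-1}$, neither side changes if $t_n$ is replaced by $t_n/p$. A minimal point of disagreement would then give a smaller one.

The replacement alters only the $(n,n)$ entry of $T_t[M]$. It does so by $(t_n/p-t_n)/t_{n-1}\in\BZ_p$, so $\nu_n(t;0)$ is unchanged.

In $W_n(t;0)$ we have $j_{n+1}=0$ and $j_n=k_n>j_{n-1}$. The sign does not involve $j_n$, because $n$ is even. By Theorem~\ref{cg_theorem}, the product of $1-x$ with the slice through $j$ in direction $n$ is a polynomial of degree at most $j_{n-1}$. So $a(j)$ is unchanged when $j_n$ is lowered by $1$, and therefore so is $W_n(t;0)$.
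\end{proof}

\section{Part 2 of Theorem~\ref{local}}\label{part_2}

In this section $n$ is odd. Both sides are polynomials in $X$, so we may assume $X=p^{-\kappa}$ for an integer $\kappa>n$. Then $0<Y<1$. The last row now obeys a recurrence of order two.

\begin{defn}\label{stable}
Fix $t_1,\dots,t_{n-1}$ with nonnegative valuations, and put $\theta=\chi(-1)^{(n-1)/2+k_{n-1}}\chi(u_{n-1})$. Call a function of $t_n$ {\it stable} if, in the range $k_n\ge k_{n-1}-1$, it is a linear combination of $1$ and $\chi(u_n)^{k_{n-1}}(\theta Y)^{k_n}$.
\end{defn}

\begin{lem}[Last Row Lemma]\label{last_row}
The function $\nu_n(t;X)$ is stable.
\end{lem}
\begin{proof}
By Lemma~\ref{siegel_facts}(2), $\nu_n(t;X)$ is the joint density of the leading minors of the Gram matrix of random vectors $v_1,\dots,v_n\in L$. Fix $v_1,\dots,v_{n-1}$ whose minors agree with $t_1,\dots,t_{n-1}$ modulo squares of units. We show that the conditional density of the last minor is stable. The lemma follows by integrating over these vectors, since the stable functions form a space that does not depend on them.

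Let $V\subset L\otimes\BQ_p$ be the orthogonal complement of $v_1,\dots,v_{n-1}$. It has even dimension $r=2\kappa-n+1\ge4$, and determinant $(-1)^\kappa t_{n-1}$ modulo squares. Note that $Y=p^{1-r/2}$. The ratio of the last two minors is $\tau=Q(\bar v_n)$, where $\bar v_n$ is the projection of $v_n$ to $V$.

As $L$ is unimodular, $\bar v_n$ is uniformly distributed on the dual of the integral lattice $L\cap V$. This dual has an orthogonal basis on which $Q$ takes values $p^{-\lambda_i}w_i$, with $\lambda_i\ge0$ and $w_i\in\BZ_p^\times$. So the Fourier transform of the distribution of $\tau$ is
\[
G(\varrho)=\prod_{i=1}^r\int_{\BZ_p}\be_p(\varrho\,p^{-\lambda_i}w_ix^2)\,dx.
\]
For $h\ge0$ and a unit $y$, the integral $\int_{\BZ_p}\be_p(p^{-h}yx^2)\,dx$ is $p^{-h/2}$ if $h$ is even, and $p^{-h/2}\chi(y)\mathfrak g$ if $h$ is odd, where $\mathfrak g^2=\chi(-1)$.

Let $r_1$ be the number of odd $\lambda_i$, so that $r_1\equiv k_{n-1}\bmod2$. The values of $p^{hr/2}G(p^{-h}y)$ for odd and for even $h\ge0$ have ratio
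\[
(\chi(y)\mathfrak g)^{r-2r_1}\chi(w_1\cdots w_r)=\chi(-1)^{r/2-r_1}\chi\bigl((-1)^\kappa u_{n-1}\bigr)=\theta.
\]
Hence there is a constant $c$ with
\[
G(p^{-h}y)=c\,\chi(y)^{k_{n-1}}(\theta p^{-r/2})^h\qquad(h\ge0).
\]

The density of $\tau$ is the absolutely convergent integral $\int G(\varrho)\be_p(-\tau\varrho)\,d\varrho$. Let $\tau=p^\lambda y'$ with $y'$ a unit and $\lambda=k_n-k_{n-1}\ge-1$. The region $\varrho\in p\BZ_p$ contributes a constant independent of $\tau$. If $k_{n-1}$ is even, the rest contributes
\[
c\,(1-p^{-1})\sum_{h=0}^{\lambda}(\theta Y)^h-c\,p^{-1}(\theta Y)^{\lambda+1},
\]
which is a linear combination of $1$ and $(\theta Y)^\lambda$. If $k_{n-1}$ is odd, only $h=\lambda+1$ contributes, and it gives a constant multiple of $\chi(y')(\theta Y)^\lambda$. In both cases the density is stable.
\end{proof}

\begin{lem}\label{w_stable}
The function $W_n(t;X)$ is stable.
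\end{lem}
\begin{proof}
Group the terms by $m$ and by all coordinates of $j$ and $l$ except the last. Let $F_j$ and $F_l$ be the slices in direction $n$. One group contributes to $\sum_{k_n}W_nx^{k_n}$ a constant multiple of
\[
\chi(u_n)^{l_{n-1}}F_j(\theta'Yx)F_l(x),\qquad \theta'=\chi(-1)^{(n-1)/2+l_{n-1}}\chi(u_{n-1}).
\]
We have $j_{n-1}+l_{n-1}\le k_{n-1}$, and the two sides have the same parity. In particular, $\theta'=\theta$ when $j_{n-1}$ is even. By Theorem~\ref{cg_theorem}, the contribution has the following form, where $P_h$ denotes a polynomial of degree at most $k_{n-1}-h$.
\[
\begin{array}{l|l|l}
&l_{n-1}\text{ even}&l_{n-1}\text{ odd}\\ \hline
j_{n-1}\text{ even}&P_0/\bigl((1-x)(1-\theta Yx)\bigr)&\chi(u_n)P_1/(1-\theta Yx)\\
j_{n-1}\text{ odd}&P_1/(1-x)&\chi(u_n)P_2
\end{array}
\]
In each case, the coefficient of $x^{k_n}$ is stable.
\end{proof}

\begin{cor}\label{part_2_cor}
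Part 2 of Theorem~\ref{local} holds.
\end{cor}
\begin{proof}
The difference $\nu_n-\gamma_nW_n$ is balanced, and it vanishes when $k=0$ by Lemma~\ref{siegel_facts}(1). Suppose it is nonzero at some $t$, with $k$ minimal. By Lemma~\ref{minimal}, $k_n-2\ge k_{n-1}-1$. As a function of the last coordinate, the difference is stable, and it vanishes at $t_n/p$ and $t_n/p^2$. Since $0<Y<1$, it then vanishes on the whole range of Definition~\ref{stable}. This range contains $t_n$, a contradiction.
\end{proof}

\begin{rem}
Swapping $j$ and $l$ is an involution on the terms of $W_n$. By the Chessboard Lemma~\ref{chessboard}, it multiplies the sign of every nonzero term by the same number $\sgn(k,k)$. It also replaces $Y^{j_n}$ by $Y^{k_n-j_n}$. So $W_n$ is palindromic in $Y$ up to sign, which is the averaged form of the functional equation of the Siegel series \cite{katsurada}.
\end{rem}

\section{Parts 1 and 2 of Theorem~\ref{local} Imply Part 3}\label{part_3}

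We obtain the even case by deleting the last row of a matrix of odd size.

\begin{lem}
Part 3 of Theorem~\ref{local} holds.
\end{lem}
\begin{proof}
Let $n$ be even. Let $X=p^{-\kappa}$ with $\kappa>n+1$, or let $X=0$. Then $\nu_{n+1}$ is the density of the minors of a random Gram matrix, or of a Haar-random integral symmetric matrix. Forgetting the last minor gives
\[
\nu_n(t;X)=\int_{\BZ_p}\nu_{n+1}(t,t_{n+1};X)\,dt_{n+1}.
\]
Substitute Part 2 in degree $n+1$, noting that $\gamma_{n+1}=\gamma_n$. The sign depends on $u_{n+1}$ only through the factor $\chi(u_{n+1})^{l_n}$. So multiplying $u_{n+1}$ by a nonsquare cancels all terms with $l_n$ odd.

For $l\in\BN_0^n$, put $R(l)=(1-p^{-1})\sum_ha(l,h)p^{-h}$ if $l_n$ is even, and $R(l)=0$ if $l_n$ is odd. Extend $R$ and $a$ by zero to tuples with a negative entry. Define
\[
\widetilde R(l)=\sum_{m\in\BN_0^n}\delta_{n+1}(m)R(l-2m),\qquad
\widetilde a(l)=\begin{cases}\sum_{m\in\BN_0^{n-1}}\delta_n(m)a(l-2m)&\text{if }l_n=0,\\ 0&\text{otherwise.}\end{cases}
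\]
The sign depends on $l$ only modulo $2$, and does not involve $l_{n+1}$. Integration over $t_{n+1}$ weights each term by $(1-p^{-1})p^{-j_{n+1}-l_{n+1}}$, and the resulting series converge absolutely by Theorem~\ref{cg_theorem}. We obtain
\begin{equation}\label{marginal}
\nu_n(t;X)=\gamma_n(X)\sum_{j,l}a(j)\widetilde R(l)\sgn(j,l)\,(p^{n/2}X)^{j_{n+1}},
\end{equation}
summed over $j\in\BN_0^{n+1}$ and $l\in\BN_0^n$ with $j_i+l_i=k_i$ for $i\le n$. With $\widetilde a$ in place of $\widetilde R$, the sum in \eqref{marginal} is exactly $W_n(t;X)$.

We claim that $\widetilde R=\widetilde a$. Comparing \eqref{marginal} at $X=0$ with Part 1 gives
\[
\sum_{j+l=k}a(j)\bigl(\widetilde R(l)-\widetilde a(l)\bigr)\sgn(j,l)=0\qquad\text{for all }k\in\BN_0^n.
\]
If $k$ were minimal with $\widetilde R(k)\ne\widetilde a(k)$, only the term $j=0$ would survive, and it would be nonzero. This proves the claim.

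Thus $\nu_n=\gamma_nW_n$ for infinitely many $X$. Both sides are rational in $X$, so they agree identically.
\end{proof}

\section{Ikeda Lifts}\label{ikeda}

Let $n$ be even and $\kappa\equiv n/2\bmod2$. Let $\phi$ be a normalized cuspidal eigenform of level one and weight $2\kappa$, with Satake parameters $\alpha_p^{\pm1}$ of absolute value $1$. Let $c(\cdot)$ denote the coefficients of a corresponding form of weight $\kappa+\frac12$ in Kohnen's plus space. For $T>0$, write $(-1)^{n/2}\det(2T)=D_T\ff_T^2$, where $D_T$ is $1$ or a fundamental discriminant. Put
\[
F_p(T;X)=\Bigl(1-\jac{D_T}pp^{n/2}X\Bigr)\frac{\beta_p(T;X)}{\gamma_n(X)}.
\]
Ikeda \cite{ikeda} proved that there is a Siegel cusp form $\mathcal F$ of degree $n$ and weight $\kappa+n/2$ with
\[
c_{\mathcal F}(T)=c(|D_T|)\,\ff_T^{\kappa-1/2}\prod_p\alpha_p^{-v_p(\ff_T)}F_p(T;p^{-(n+1)/2}\alpha_p).
\]

We now define the series that takes the place of $Z_{n+1}$. For $j\in\BN_0^n$, let $P_{p,j}(x)$ be the slice $\sum_ha_p(j,h)x^h$, multiplied by $1-x$ if $j_n$ is even. It is a polynomial, and $P_{p,0}=1$.

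Let $b\in\{1,2\}$, and let $e$ be an $n$-tuple of odd positive integers. Put $N=(-1)^{n/2}be_n$. Let $D$ be the discriminant of $\BQ(\sqrt N)$, let $\ff^2$ be the largest square dividing $e_n$, and let $\eta_p=\jac{N/p^{v_p(N)}}p$. Define
\[
Z_\phi(s;b,\psi)=\sum_ec(|D|)\,\ff^{\kappa-1/2}\prod_{p\text{ odd}}\alpha_p^{-v_p(\ff)}P_{p,v_p(e)}\Bigl(\frac{\eta_p\alpha_p}{\sqrt p}\Bigr)\prod_{\text{edges }(i,i')}\br{e_{i'}}{e_i}\prod_{i=1}^n\psi_i(e_i)e_i^{-s_i}.
\]

\begin{thm}\label{ikeda_theorem}
There are rational functions $C_{b,\psi,\psi'}$ of $2^{-s_1},\dots,2^{-s_n}$ such that
\[
\Lambda_n(s)K_{\mathcal F}(s)=\sum_{b,\psi,\psi'}C_{b,\psi,\psi'}\,Z_\phi(s_1,\dots,s_n;b,\psi)\,Z_{n-1}(s_1,\dots,s_{n-1};\psi').
\]
\end{thm}
\begin{proof}
The quantities $D_T$ and $\ff_T$ depend only on $d_n(T)$. So the sum of $c_{\mathcal F}(T)$ over the matrices with minors $d$ is
\[
c(|D_T|)\,\ff_T^{\kappa-1/2}\prod_p\alpha_p^{-v_p(\ff_T)}\nu_{F_p}(d),
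\]
with $F_p$ evaluated at $X=p^{-(n+1)/2}\alpha_p$.

Let $p$ be odd, so that $Y=\alpha_p/\sqrt p$. In $W_n$ we have $j_n=k_n$, and $j_{n+1}$ enters the sign only through $\eta_p^{j_{n+1}}$, where $\eta_p=\chi((-1)^{n/2}u_n)$. The symbol $\jac{D_T}p$ equals $\eta_p$ if $k_n$ is even, and $0$ if $k_n$ is odd. Part 3 of Theorem~\ref{local} therefore gives
\[
\nu_{F_p}(d)=\sum_{j,l,m}\delta_n(m)\,P_{p,j}(\eta_pY)\,a(l)\sgn(j,l),
\]
summed over $j\in\BN_0^n$ and $l,m\in\BN_0^{n-1}$ with $j+l+2m=k$.

Multiply over odd $p$ and evaluate the signs by \eqref{edge}. The odd part of $d_n$ is $e_n$; let $b\in\{1,2\}$ be its remaining factor modulo squares. We obtain $\delta(m)H(f)$ times the coefficient of $Z_\phi$ at $e$, times a sign. This sign depends only on $e,f$ modulo $8$ and on the parities of the $v_2(d_i)$.

The same data determine $\jac{D_T}2$ and $v_2(D_T)$, and $2v_2(\ff_T)=v_2(d_n)+n-v_2(D_T)$. Also $\gamma_n(X)\ne0$ at $p=2$, because $|\alpha_2|=1$. Hence Lemma~\ref{rational} shows that the sum over the powers of $2$ is rational. Expanding in characters modulo $8$, as in \eqref{coefficients}, finishes the proof.
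\end{proof}

\section{A Further Question}\label{further}

In degree two, the prime $2$ can be absorbed by summing over discriminants, that is, by working in Kohnen's plus space \cite{di}. It is natural to ask whether this persists.

\begin{ques}
Is there a $2$-adic analog of the function $a$, with its even coordinates indexed by $2$-adic discriminants, for which Theorem~\ref{local} holds at $p=2$?
\end{ques}

A positive answer would put the coefficients \eqref{coefficients} in closed form. The reduction to $n=2$ in the Balancing Lemma~\ref{balancing_lemma} does not depend on the parity of $p$. However, the conductors of the quadratic characters of $\BZ_2^\times$ would enter both Theorem~\ref{cg_theorem} and Lemma~\ref{minimal}, and we have not found replacements for these two statements.

\end{document}
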